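\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\nxt}{next}

\title{Betting strategies that toss coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that one Kolmogorov-Loveland betting strategy with access to a fair coin can be stronger than all deterministic ones together:
\begin{enumerate}[label=(\Roman*)]
\item\label{item_universal}
For every $\eps>0$, a single probabilistic strategy wins with probability at least $1-\eps$ on every sequence that is not Kolmogorov-Loveland random, and on every sequence on which any probabilistic strategy wins with positive probability.
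\item\label{item_separation}
There is a Kolmogorov-Loveland random sequence on which a probabilistic strategy wins with probability $1$.
\end{enumerate}
The sequences that withstand probabilistic strategies have a universal test. They are exactly the halves of Kolmogorov-Loveland random sequences.
\end{abstract}

\section{Introduction}

Liu and Meng \cite{LM} have recently shown that Kolmogorov-Loveland randomness is strictly weaker than Martin-L\"of randomness, which answers a question from \cite{Muchnik,Open}.

A Kolmogorov-Loveland betting strategy (KLBS) reads the bits of an infinite binary sequence in an order of its own choosing. Before it sees a bit, it may stake part of its capital on the value, at fair odds. It wins if its capital is unbounded. A sequence on which no computable KLBS wins is Kolmogorov-Loveland random (KLR). Every Martin-L\"of random (MLR) sequence is KLR.

Martin-L\"of randomness has a universal test, and it was long hoped that a few KLBS-es, perhaps two, could do the work of that test \cite{Splits}. After \cite{LM} it is natural to ask instead whether one gambler can do the work of all the KLBS-es. The obstacle is that strategies cannot be added up. They read in incompatible orders, and a bit that was read for one of them can no longer be bet on for another.

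We give the gambler a fair coin. For Martin-L\"of randomness this would change nothing, because an MLR sequence stays MLR relative to almost every oracle. For Kolmogorov-Loveland betting the coin gives a universal gambler, and this gambler also wins on some sequences that are KLR.

\subsection{Related results}

In \cite{Splits} it is shown that a pair of KLBS-es misses some non-MLR sequence if both leave many positions unread, or if both read nearly all positions. Lemma \ref{lem_G} below gives an alternative of this kind for every strategy, with no assumption on the strategy. In \cite{OpenSets}, sums modulo $m$ serve as constraints that a strategy cannot notice before it has read nearly all their bits. We use the same constraints. Universal pairs of strategies are known for more general bets \cite{Pair}, and after a computable encoding of the sequence \cite{Encoding}.

In \cite{LM} the separating sequence is drawn from a measure that imposes constraints with short descriptions on disjoint finite blocks. We take from there the outline of sections \ref{sec_step} and \ref{sec_deterministic}. One fixed event decides whether a strategy reads the blocks, the right-hand side of a constraint is chosen after a finite horizon, and the main estimate is stopped at the first block that the strategy can notice. The blocks of \cite{LM} are fixed in advance, and can be confined to the even positions \cite{KH}. By remark \ref{rem_column}, a measure confined in this way cannot give item \ref{item_separation}. We do not use the theorem of \cite{LM}, and it follows from theorems \ref{th_universal} and \ref{th_separation}.

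In \cite{KH} it is shown that for every oracle of hyperimmune degree, and so for almost every oracle, some KLR sequence is not computably random relative to that oracle. The sequence there is built from the oracle. In item \ref{item_separation} one sequence has to serve for almost all oracles.

In \cite[Theorem 12]{Merkle} it is shown that at least one half of a KLR sequence is MLR. The proof uses the time at which one half is seen to be non-random as a clock for betting on the other half. Our strategy for item \ref{item_separation} uses such a clock.

Probabilistic strategies that read from left to right were studied in \cite{BussMinnes,BDS}. In \cite{BDS} it is shown that they can win on a sequence on which no deterministic left-to-right strategy wins. That proof uses the fireworks method (see \cite{Fireworks}), and so does our proof of item \ref{item_universal}.

\subsection{Main result}

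Theorem \ref{th_universal} proves item \ref{item_universal}, and describes the sequences $Y$ on which no probabilistic KLBS wins with positive probability. They are the sequences that pass one fixed Martin-L\"of test. They are also the sequences for which $Y\oplus Z$ is KLR for some $Z$, and then this holds for every $Z$ that is MLR relative to $Y$.

So for the half of a sequence, the coin can be replaced by the other half. The main result, theorem \ref{th_separation}, says that for a whole sequence the coin cannot be replaced at all. This is item \ref{item_separation}. It follows that there is a KLR sequence $X$ such that $X\oplus Z$ is not KLR for any $Z$.

The winning strategy uses its coins to pick a sparse set $H$ of positions. It reads outside $H$ and looks for a congruence with a short description that the bits there satisfy. When it finds one, it bets on the congruences that meet $H$. A deterministic strategy can imitate this, taking its coins from the sequence itself. We therefore let the support of a congruence depend on the sequence, so that it runs through positions that the deterministic strategies leave unread. The support can be kept so thin that it almost always misses a truly random $H$.

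The difficulty is that the dependence can itself be exploited. A strategy may leave unread the bits that determine the support, look at the support, and then bet on those bits. In section \ref{sec_unread} we find places for these bits such that every strategy has either read all of them or cannot notice the congruence.

We leave open whether KLR itself is the set of sequences that pass a single test.

\section{Notation}

A sequence is an infinite binary sequence, with positions in $\bbN=\{0,1,\dots\}$. We write $X\rs t$ for the first $t$ bits of $X$, and $X\rs I$ for its bits at the positions in $I$. Intervals $[a,b)$ are intervals of integers. The sequence $Y\oplus Z$ has $Y$ on the even and $Z$ on the odd positions. The uniform measure is $\lambda$, and $\E$ is always expectation with respect to $\lambda$. Logarithms are binary.

A program is a binary string $\alpha$ given to a fixed universal machine. Any algorithm can be run on an input $x$ by a program of length $|x|+O(1)$.

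We use the following standard facts, also relative to an oracle \cite{DH}. No KLBS wins on an MLR sequence. An MLR sequence lies in only finitely many members of a sequence of uniformly effectively open sets with summable measures (Solovay). The sequence $Z\oplus Z'$ is MLR exactly when $Z$ is MLR and $Z'$ is MLR relative to $Z$ (van Lambalgen).

\section{Definitions}

\begin{definition}
A \emph{strategy} is an algorithm that works on a sequence $X$ in steps. In each step it either waits, or names an unread position $p$ and a rational stake $x\in[-1,1]$. In the second case it reads $X(p)$, and its capital, initially $1$, is multiplied by $1+(2X(p)-1)x$. What it does in a step is computed from the bits read earlier. It may wait forever. By inserting waiting steps we arrange that only positions below $t$ are read in the first $t$ steps.

The strategy \emph{wins on $X$} if its capital is unbounded, and $X$ is \emph{KLR} if no strategy wins on it.
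\end{definition}

These are the partial computable KLBS-es. Total strategies define the same class of random sequences \cite{Merkle}.

\begin{definition}
A \emph{probabilistic strategy} may also consult a second sequence $Z$, its \emph{coins}, using only $Z\rs t$ in the first $t$ steps. It does not bet on the coins. The \emph{probability that it wins on $X$} is the measure of the set of $Z$ for which it wins on $X$.
\end{definition}

By the savings trick of \cite{BPP}, there is an effective list of strategies, numbered $e=1,2,\dots$, such that $X$ is KLR exactly when none of them wins on $X$, and such that the capital $c_e(t)$ of strategy $e$ after $t$ steps satisfies
\begin{equation}\label{eq_savings}
c_e(t')\geq c_e(t)-2\qquad\text{for all }t'\geq t.
\end{equation}
We fix this list. Under $\lambda$, each $c_e$ is a martingale with mean $1$ with respect to the bits that strategy $e$ has read.

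\begin{lemma}\label{lem_clopen}
Let $H$ be an infinite set of positions computed from the coins. Suppose that an algorithm, with access to the coins and to the bits of $X$ outside $H$, tries to output clopen sets $V_1,V_2,\ldots\subseteq\{0,1\}^H$ with $\lambda(V_k)\leq4\cdot2^{-k}$. There is a probabilistic strategy that wins whenever all the sets are output and $X\rs H$ lies in infinitely many of them. If no coins are used, the strategy is deterministic.
\end{lemma}
\begin{proof}
If all the sets are output, then $\sigma\mapsto\sum_k k\,\lambda(V_k\mid\sigma)$ is a martingale on the bits in $H$. It is computable from the algorithm's oracle, since the $k$-th term is at most $4k2^{|\sigma|-k}$. It is unbounded on $X\rs H$. By the usual approximation \cite{DH}, we can uniformly replace it by a positive rational-valued martingale that differs from it by a bounded amount. The strategy follows this martingale on $H$ from left to right. It reads bits outside $H$, with stake $0$, when the computation asks for them.
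\end{proof}

\section{Universal strategy}\label{sec_universal}

The universal strategy reads from left to right without betting, and watches what all other strategies would have done. Now and then it picks one at random and copies it until the capital doubles. If the doubling never comes, it is stuck. But each strategy has at most one doubling that is awaited and never comes. So the total risk is bounded, however many doublings there are.

Fix an effective list of probabilistic strategies. Let $S$ be the probabilistic strategy that, with coins $1^e0Z$, runs the $e$-th one with coins $Z$.

\begin{definition}
Fix a sequence $Y$ and coins $W$. Consider those of the first $t$ steps of $S$ on $Y$ in which a position $\geq a$ is read, and take the product of the factors by which they multiply the capital. Let $\nxt(a)$ be the least $t$ for which this product is at least $2$, if there is one. Note that $\nxt(a)>a$.

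The \emph{marks} of $W$ on $Y$ are $0,\nxt(0),\nxt(\nxt(0)),\dots$, as far as they are defined. Let $E_t$ be the set of $W$ for which $t$ is a mark, and let
\[
N(Y)=\sum_{t\geq1}\lambda(E_t)
\]
be the expected number of nonzero marks.
\end{definition}

Whether $W\in E_t$ is computed from $W\rs t$ and $Y\rs t$.

A strategy that has read exactly the positions below $a$ can \emph{follow $W$ from $a$}. It runs $S$ with coins $W$ from the beginning, supplies the bits below $a$ from memory, and copies the queries and stakes at the other positions. If $\nxt(a)$ is defined, it stops after that many steps of $S$, and reads the remaining positions below $\nxt(a)$ with stake $0$. It has then read exactly the positions below $\nxt(a)$, and its capital has at least doubled.

\begin{lemma}\label{lem_marks}
If $S$ wins on $Y$ with coins $W$, then $W$ has infinitely many marks on $Y$. The function $N$ is lower semicomputable, and $\E N\leq1$.
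\end{lemma}
\begin{proof}
The bets on positions below $a$ multiply the capital by at most $2^a$. So if $S$ wins, $\nxt(a)$ is defined for all $a$. Lower semicomputability is clear from the definition.

For fixed $W$, follow $W$ from each of its marks in turn. The capital reaches $2^i$ on every $Y$ on which $W$ has at least $i$ nonzero marks, so these $Y$ have measure at most $2^{-i}$. Sum over $i\geq1$ and integrate over $W$.
\end{proof}

\begin{lemma}\label{lem_fireworks}
There are probabilistic strategies $U_1,U_2,\dots$ and an algorithm with the following property. Given $Y$ with $N(Y)=\infty$ as an oracle, the algorithm outputs clopen sets $V_1,V_2,\dots$ with $\lambda(V_k)\leq2^{1-k}$. If $Z\notin V_k$ for all $k\geq k_0$, then $U_{k_0}$ wins on $Y$ with coins $Z$.
\end{lemma}
\begin{proof}
Let $b_1=1$, and let $b_{k+1}$ be the least $b$ with $\sum_{b_k\leq t<b}\lambda(E_t)\geq k2^k$. Call $[b_k,b_{k+1})$ the $k$-th stage. The stage that contains $t$ is computed from $Y\rs t$. If $N(Y)=\infty$, all stages are finite.

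Split the coins $Z$ computably into disjoint infinite sequences $W_t,W'_t$, for $t\geq1$. A number $t$ in stage $k$ is \emph{selected} if $W_t\in E_t$ and $W'_t$ begins with $k$ zeros. The strategy $U_{k_0}$ reads from left to right with stake $0$. Whenever it has read exactly the positions below $t$, and $t$ is a selected number in a stage $k\geq k_0$, it follows $W_t$ from $t$.

Let $V_k$ be the set of $Z$ for which one of the following happens:
\begin{itemize}
\item no number in stage $k$ is selected;
\item some $t$ in stage $k$ is selected, and for the coins $W_t$ the value $\nxt(t)$ is undefined or larger than $b_{k+1}$.
\end{itemize}
This is a clopen set computed from $Y$. Different numbers are selected independently, with probabilities $2^{-k}\lambda(E_t)$, so the first event has probability at most $\exp(-k)$. In the second event $t$ is the last mark of $W_t$ that is at most $b_{k+1}$. For different $t$, the sets of $W$ whose last such mark is $t$ are disjoint. So the second event has probability at most $2^{-k}$, and $\lambda(V_k)\leq2^{1-k}$.

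If $Z\notin V_k$ for all $k\geq k_0$, then in each of these stages $U_{k_0}$ follows at least once, and every following ends by $b_{k+1}$. Its capital at least doubles in each stage.
\end{proof}

\begin{theorem}\label{th_universal}
Let $0<\eps<1$. There is a probabilistic strategy $U$ such that the following are equivalent for every sequence $Y$.
\begin{enumerate}[label=(\roman*)]
\item\label{u_some} Some probabilistic strategy wins on $Y$ with positive probability.
\item\label{u_U} $U$ wins on $Y$ with probability at least $1-\eps$.
\item\label{u_test} $N(Y)=\infty$, that is, $Y$ fails the Martin-L\"of test with levels $\{N>2^k\}$.
\item\label{u_all} There is no $Z$ such that $Y\oplus Z$ is KLR.
\item\label{u_mlr} For some $Z$ that is MLR relative to $Y$, the sequence $Y\oplus Z$ is not KLR.
\end{enumerate}
In particular, they hold for every $Y$ that is not KLR.
\end{theorem}
\begin{proof}
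Let $U=U_{k_0}$, where $2^{2-k_0}\leq\eps$. By lemma \ref{lem_marks}, the sets in \ref{u_test} form a Martin-L\"of test, and \ref{u_some} implies \ref{u_test}. By lemma \ref{lem_fireworks}, \ref{u_test} implies \ref{u_U}. It is clear that \ref{u_U} implies \ref{u_some} and that \ref{u_all} implies \ref{u_mlr}.

Assume \ref{u_test}, and let $Z$ be any sequence. If $Z$ lies in only finitely many of the sets $V_k$ of lemma \ref{lem_fireworks}, then some $U_k$ wins on $Y$ with coins $Z$. This is a deterministic strategy on $Y\oplus Z$ that reads $Z$ with stake $0$. If $Z$ lies in infinitely many, lemma \ref{lem_clopen}, with $H$ the odd positions, gives a deterministic strategy that wins on $Y\oplus Z$. So \ref{u_all} holds.

Assume \ref{u_mlr}, and take a strategy that wins on $Y\oplus Z$. Its capital is the product of the factors from bets on $Y$ and the factors from bets on $Z$. The second product is bounded, because $Z$ is MLR relative to $Y$. So the first is unbounded. The bets on $Y$ form a probabilistic strategy with coins $Z$, so for some $e$ the sequence $W=1^e0Z$ has infinitely many marks on $Y$. The sets $\{W:W\text{ has at least }i\text{ nonzero marks}\}$, $i\geq1$, are uniformly effectively open relative to $Y$, and their measures add up to $N(Y)$. Since $1^e0Z$ is MLR relative to $Y$, this sum is infinite. So \ref{u_test} holds.
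\end{proof}

\begin{remark}\label{rem_column}
Suppose $X=Y\oplus Z$ is KLR and $Z$ is MLR relative to $Y$. Then no probabilistic strategy wins on $X$ with positive probability. Indeed, \ref{u_all} fails for $Y$, so \ref{u_mlr} fails too. If $Z'$ is MLR relative to $X$, then $Z\oplus Z'$ is MLR relative to $Y$, so $Y\oplus(Z\oplus Z')$ is KLR. This is a computable rearrangement of $X\oplus Z'$, so \ref{u_all} fails for $X$.

The same applies to any computable splitting of the positions into two infinite sets. Thus the constraints that we use for item \ref{item_separation} must reach into every infinite computable set.
\end{remark}

\section{Unread positions}\label{sec_unread}

We treat the number of the strategy as part of the sample point. Let $\Omega$ be the set of pairs $(e,X)$, with the probability measure $\mu$ under which $e$ has probability $2^{-e}$ and $X$ is independent and uniform. For a finite set $I$, let $A_t(I)$ be the set of $(e,X)$ such that strategy $e$ reads all of $I$ within $t$ steps on $X$, and let $A(I)=\bigcup_tA_t(I)$. The measure of an event that is computed from $e$ and $X\rs t$ is a computable real, uniformly.

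We first split $\Omega$ into two parts. On one part, some intervals of any prescribed computable length are read completely. On the other, each long enough interval is likely to contain a position that is never read. Below, $g$ and $h$ range over computable functions with $g(a),h(a)>a$.

\begin{lemma}\label{lem_G}
There is a measurable set $G\subseteq\Omega$ such that for every $\eps>0$:
\begin{enumerate}[label=(\alph*)]
\item\label{G_out} there is $h$ with $\mu\big(A([a,h(a)))\setminus G\big)<\eps$ for all $a$;
\item\label{G_in} for every $g$ there are infinitely many $\ell$ with $\mu\big(G\setminus A([\ell,g(\ell)))\big)<\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $A^g_a=A([a,g(a)))$. Let $v(g)=\limsup_a\mu(A^g_a)$ and $v=\inf_gv(g)$. Increasing $g$ does not increase $v(g)$. We claim that
\begin{equation}\label{eq_union}
\text{if }v(g)<v+\delta,\text{ then }\mu(A^g_a\cup A^g_b)\leq v+4\delta\text{ for all large enough }a,b.
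\end{equation}
Suppose not. Fix a rational $q\in(v+3\delta,v+4\delta)$, and $x_0$ such that $\mu(A_a^g)<v+\delta$ for all $a\geq x_0$. Given $x$, we can find by search $a,b\geq\max(x,x_0)$ with $\mu(A^g_a\cup A^g_b)>q$, because this measure is lower semicomputable. Let $h(x)=\max(g(a),g(b))$. Then $A^h_x\subseteq A^g_a\cap A^g_b$, which has measure less than $2(v+\delta)-q<v-\delta$. So $v(h)<v$, a contradiction.

Choose $g_1\leq g_2\leq\dots$ with $v(g_k)<v+2^{-k}$. Choose $a_1<a_2<\dots$ such that the bound in \eqref{eq_union} holds for $g_k$, $\delta=2^{-k}$ and all $a,b\geq a_k$, and such that $G_k=A^{g_k}_{a_k}$ has measure more than $v-2^{-k}$. Then $\mu(G_k)\leq v+4\cdot2^{-k}$, and
\begin{equation}\label{eq_almost}
\mu(A^{g_k}_b\setminus G_k)\leq5\cdot2^{-k}\qquad\text{for all }b\geq a_k.
\end{equation}
For $k'>k$ this gives $\mu(G_{k'}\setminus G_k)\leq5\cdot2^{-k}$. Comparing the measures of the two sets, we get $\mu(G_k\setminus G_{k'})\leq10\cdot2^{-k}$. So the sets $G_k$ converge in measure to a set $G$, with $\mu(G)=v$ and $\mu(G\triangle G_k)\leq15\cdot2^{-k}$.

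For \ref{G_out}, take $k$ with $20\cdot2^{-k}<\eps$, let $h(a)=g_k(\max(a,a_k))$, and use \eqref{eq_almost}.

For \ref{G_in}, we may increase $g$ so that it is at least the function from \ref{G_out} for $\eps/2$. Since $v(g)\geq v$, there are infinitely many $\ell$ with $\mu(A^g_\ell)>v-\eps/2$. For these,
\[
\mu(G\setminus A^g_\ell)=v-\mu(A^g_\ell)+\mu(A^g_\ell\setminus G)<\eps.\qedhere
\]
\end{proof}

We fix $G$, and write $G^e=\{X:(e,X)\in G\}$.

Outside $G$ we want to predict a few residue classes that will contain unread positions. A strategy could spoil a prediction by leaving many classes unread for a long time, and then reading all but one of them. The next lemma finds intervals on which this is unlikely.

For an interval $K$, a modulus $2^n$ and a pair $(e,X)$, let $\Lambda_t$ be the set of residues modulo $2^n$ of the positions in $K$ that strategy $e$ has not read after $t$ steps on $X$. These sets decrease to the set $\Lambda_\infty$ of residues of the positions in $K$ that are never read.

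\begin{lemma}\label{lem_pool}
Let $\eps>0$ and $M\geq1$. There are $n_0$ and an algorithm that, given $n\geq n_0$ and $a$, outputs a time $t$ and an interval $K\subseteq[a,t)$ with
\[
\mu(\{\Lambda_\infty=\emptyset\}\setminus G)<\eps
\qquad\text{and}\qquad
\mu\big(|\Lambda_\infty|\leq M<|\Lambda_t|\big)<\eps.
\]
\end{lemma}
\begin{proof}
We use intervals $K=[b,h(b))$, with $h$ from lemma \ref{lem_G}\ref{G_out}. This gives the first bound.

Let $u_n(b)=\mu(|\Lambda_\infty|\leq M)$ for this interval and the modulus $2^n$. Positions that differ modulo $2^n$ also differ modulo $2^{n+1}$, so $u_{n+1}(b)\leq u_n(b)$. Let $u=\inf_n\limsup_bu_n(b)$. Fix $n_0,b_0$ with $u_{n_0}(b)<u+\eps/2$ for all $b\geq b_0$, and a rational $q\in(u-\eps/2,u)$.

The algorithm searches for $b\geq\max(a,b_0)$ and $t\geq h(b)$ with $\mu(|\Lambda_t|\leq M)>q$. It halts because $\limsup_bu_n(b)\geq u>q$. The second measure in the lemma is then less than $u_{n_0}(b)-q<\eps$.
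\end{proof}

We call an interval output by this algorithm a \emph{pool}, and $t$ its time. It is important that one algorithm works for all $n\geq n_0$.

\begin{proposition}\label{prop_predict}
Let $j\geq1$, and let $\eps>0$ be rational. There are constants $n_0\geq j$ and $M'$, and an algorithm with the following property. Given $n\geq n_0$, $D\geq1$ and $a$, it outputs numbers $a\leq L_1\leq\dots\leq L_R$, where $R=\lceil2^n/\eps\rceil$, and computable functions $P_1,\dots,P_R$. The value $P_s(e,X\rs L_s)$ is a set of at most $M'$ residues modulo $2^n$.

For some $s\leq R$ and some set $J_0$ of $2^{n-j}$ residues, all pairs $(e,X)\notin G$, except for a set of measure at most $6\eps$, satisfy the following. There are more than $D$ positions in $[L_s,L_R)$, with residues in $J_0\cup P_s(e,X\rs L_s)$, that strategy $e$ never reads on $X$.
\end{proposition}
\begin{proof}
Choose $M\geq1$ with $(1-2^{-j})^M\leq\eps$, take $n_0\geq j$ from lemma \ref{lem_pool}, and let $M'=4M^2$. Let $Q=4D2^n$. Starting at $a$, produce $RQ$ pools, each beginning at or after the time of the one before. Divide them into $R$ consecutive groups of $Q$ pools. Let $L_s$ be the time of the last pool in group $s$.

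Fix a group $s$ and a pair $(e,X)$. For the $i$-th pool of the group, write $\Lambda^i$ for $\Lambda_\infty$, and $\tilde\Lambda^i\supseteq\Lambda^i$ for $\Lambda_t$ at the time of that pool.
\begin{itemize}
\item The pool is \emph{bad} if $\Lambda^i=\emptyset$ or $|\Lambda^i|\leq M<|\tilde\Lambda^i|$.
\item A residue is \emph{heavy} in the group if it lies in $\Lambda^i$ for more than $D$ pools.
\item A residue belongs to $P_s$ if, for at least $Q/(4M)$ pools, it lies in $\tilde\Lambda^i$ and $|\tilde\Lambda^i|\leq M$.
\end{itemize}
The set $P_s$ is computed from $e$ and $X\rs L_s$, and has at most $4M^2$ elements.

Suppose that at most $Q/2$ pools are bad and that at most $M$ residues are heavy. We show that $P_s$ contains a heavy residue. At most $D2^n=Q/4$ pools have a residue in $\Lambda^i$ that is not heavy. So at least $Q/4$ pools are not bad and have only heavy residues in $\Lambda^i$. For each of them $1\leq|\Lambda^i|\leq M$. Hence $|\tilde\Lambda^i|\leq M$, and $\tilde\Lambda^i$ contains a heavy residue. One heavy residue occurs for at least $Q/(4M)$ of these pools, and it belongs to $P_s$.

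By lemma \ref{lem_pool} and Markov's inequality, the pairs outside $G$ for which more than $Q/2$ pools are bad have measure at most $4\eps$. Choose $J_0$ uniformly among the sets of $2^{n-j}$ residues. If more than $M$ residues are heavy, $J_0$ misses them all with probability at most $\eps$. So, on average over $J_0$, the pairs outside $G$ for which $J_0\cup P_s$ contains no residue heavy in group $s$ have measure at most $5\eps$.

Finally, for a fixed pair, at most $2^n$ groups have a heavy residue that is heavy in no later group. This is at most an $\eps$ fraction of the groups. Averaging over $s$ as well, we find $s$ and $J_0$ such that, outside $G$ and a set of measure $6\eps$, some residue in $J_0\cup P_s$ is heavy in a group after $s$. The pools of that group lie in $[L_s,L_R)$, and contain more than $D$ positions with this residue that are never read.
\end{proof}

\section{Basic step}\label{sec_step}

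\begin{definition}
A \emph{congruence} is a triple $(B,m,y)$, where the \emph{support} $B$ is a finite set of positions, $m\geq2$, and $y$ is a residue modulo $m$. A sequence $X$ \emph{satisfies} it if $\sum_{p\in B}X(p)\equiv y\pmod m$. It has \emph{level $k$} if it is output by a program $\alpha$ with $\log m\geq2|\alpha|+k$.
\end{definition}

\begin{lemma}\label{lem_mod}
The sum of $u$ fair bits takes each residue modulo $m$ with a probability that differs from $1/m$ by at most $\cos(\pi/m)^u$.
\end{lemma}
\begin{proof}
Let $\omega=\exp(2\pi i/m)$. The probability of the residue $y$ is $\frac1m\sum_{k<m}\omega^{-ky}\big(\frac{1+\omega^k}2\big)^u$. For $0<k<m$ we have $|1+\omega^k|/2\leq\cos(\pi/m)$.
\end{proof}

In step $j=1,2,\dots$ we choose an interval $I_j$ and a density $w_j$ that depends only on $X\rs I_j$. The first part of the interval selects a support in the second part, and the density imposes a congruence on that support. We also choose times $T_j\leq T'_j$ such that $I_j\subseteq[T'_{j-1},T_j)$, where $T'_0=0$.

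Suppose the steps before $j$ are done. Let
\[
C_j=\prod_{i<j}\max w_i,\qquad \delta_j=\frac{4^{-j}}{2jC_j},\qquad \eps=\frac{2^{-j}\delta_j}{6},
\]
and let $k_j$ be the least integer with $2^{k_j}\geq2^jC_j$. These numbers are rational, and $C_j$ is nondecreasing in $j$. Take $n_0$, $M'$ and the algorithm of proposition \ref{prop_predict} for $j$ and $\eps$. Take a finite union $G'$ of sets of the form $\{e\}\times(\text{clopen set})$ with $\mu(G\triangle G')<\eps$. The step has one more parameter, $\ell_0\geq T'_{j-1}$, which we fix at the end.

\paragraph{The interval.}
For a number $\ell$, let $n=2\ell+n_0$ and $m=2^{7\cdot2^n}$. By lemma \ref{lem_mod}, compute $D\geq1$ such that the sum of $D$ or more fair bits takes each residue modulo $m$ with probability between $(1-2^{-j-2})/m$ and $(1+2^{-j-2})/m$. Run the algorithm of proposition \ref{prop_predict} on $n$, $D$ and $a=4^n$. Let $\kappa$ be least with $4^\kappa\geq L_R$ and $2^\kappa>D$, and let $g(\ell)=4^{\kappa+1}$. This defines a computable function $g$.

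Search for $\ell\geq\ell_0$ and $T\geq g(\ell)$ with
\[
\mu\big(G'\setminus A_T([\ell,g(\ell)))\big)<2\eps.
\]
The search halts by lemma \ref{lem_G}\ref{G_in}. Let $I_j=[\ell,g(\ell))$ and $T_j=T$. From now on $n,m,D,\kappa$ have the values that belong to this $\ell$.

\paragraph{The support.}
Take $s$ and $J_0$ from proposition \ref{prop_predict}, and write $L=L_s$. For a set $J$ of residues modulo $2^n$, let
\[
B(J)=\{p\in[L,g(\ell)):p\bmod2^n\in J\}.
\]
If $J$ is not empty, $B(J)$ has more than $D$ elements in $[4^\kappa,4^{\kappa+1})$, since $\kappa\geq n$.

If $j$ is odd, let $J(X)$ be the set of all residues. If $j$ is even, let
\[
J(X)=J_0\cup\bigcup_{e\leq j}\ \bigcup_{\sigma\in\{0,1\}^\ell}P_s\big(e,\ \sigma\text{ followed by }X\rs[\ell,L)\big).
\]
In both cases $J(X)$ depends only on $X\rs[\ell,L)$, and it contains $J_0\cup P_s(e,X\rs L)$ for all $e\leq j$. The union over $\sigma$ removes the dependence on bits before $I_j$, which a strategy might still be holding back.

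We say that a strategy has \emph{opened block $j$} once at most $D$ positions of $B(J(X))$ remain unread. For $e\leq j$ we define three sets of sequences:
\begin{itemize}
\item $F^e_j$: strategy $e$ reads all of $I_j$ within $T_j$ steps;
\item $O^e_j$: strategy $e$ opens block $j$ at some time;
\item $\Delta^e_j$: strategy $e$ opens block $j$ within $T_j$ steps, but $F^e_j$ fails.
\end{itemize}
We have $\mu(G\setminus A_{T_j}(I_j))<3\eps$. Together with proposition \ref{prop_predict}, this gives
\begin{equation}\label{eq_dichotomy}
\lambda(G^e\setminus F^e_j)\leq\delta_j
\qquad\text{and}\qquad
\lambda(O^e_j\setminus G^e)\leq\delta_j
\qquad(e\leq j).
\end{equation}
In particular $\lambda(\Delta^e_j)\leq2\delta_j$.

\paragraph{The residue.}
Let $\chi_{J,y}$ be the indicator of the congruence $(B(J),m,y)$, divided by its probability. We choose a residue $y(J)$ for each value $J$ of $J(X)$, and put
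\[
w_j(X)=\chi_{J(X),\,y(J(X))}(X).
\]
This is a rational function of $X\rs I_j$. Its conditional mean given $X\rs[\ell,L)$ is $1$.

For $e\leq i$, let $\hat w^e_i$ be equal to $w_i$ on $F^e_i$ and to $1$ elsewhere. It is determined by the bits that strategy $e$ reads in its first $T_i$ steps. The function
\[
f=\sum_{e\leq j}\Big(2^{-e}c_e(T_j)\,\ind_{F^e_j}\prod_{e\leq i<j}\hat w^e_i\ +\ 2^jC_j\ind_{\Delta^e_j}\Big)
\]
is a rational function of $X\rs T_j$ that does not depend on the choice of the residues $y(J)$. Let $y(J)$ be the least $y$ that minimizes $\E[\ind_{\{J(X)=J\}}\,f\,\chi_{J,y}]$. The average of $\chi_{J,y}$ over $y$, weighted by the probabilities of the congruences, is the constant $1$. Therefore
\begin{equation}\label{eq_choice}
\E[w_jf]\leq\E f.
\end{equation}

\paragraph{The description.}
The congruence $(B(J),m,y(J))$ is computed from $\ell_0$, $s$, $J_0$ and $J$ by an algorithm that does not depend on $\ell_0$. It has built into it $j$, $G'$, the algorithm of proposition \ref{prop_predict}, and the finite data of the earlier steps. The sets $J_0,J$ take $2^n$ bits each, and $\ell_0,s$ take $O(n)$ bits. We fix $\ell_0$ so large that:
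\begin{itemize}
\item each of these congruences has a program of length at most $3\cdot2^n$;
\item $2^n\geq k_j$, so that they all have level $k_j$;
\item $jM'2^\ell\leq2^{n-j}$, so that for even $j$ and all $X$,
\begin{equation}\label{eq_thin}
|J(X)|\leq2^{1-j}\,2^n.
\end{equation}
\end{itemize}
Let $T'_j\geq T_j$ bound the lengths and the running times of these programs. This completes step $j$. From now on we write $n_j$, $D_j$, $J_j(X)$ for its objects, $B_j(X)$ for its support $B(J(X))$, and $I^+_j$ for the second part $[L,g(\ell))$ of $I_j$.

\begin{lemma}\label{lem_potential}
For all $e\leq j$,
\[
\E\Big[c_e(T_j)\prod_{e\leq i\leq j}\hat w^e_i\Big]\leq2^{e+1}
\qquad\text{and}\qquad
C_j\,\E[w_j\ind_{\Delta^e_j}]\leq2^{1-j}.
\]
\end{lemma}
\begin{proof}
Let $\Phi_0=0$ and $\Phi_j=\sum_{e\leq j}2^{-e}\E\big[c_e(T_j)\prod_{e\leq i\leq j}\hat w^e_i\big]$. Add
\[
\sum_{e\leq j}2^{-e}\E\Big[c_e(T_j)(1-\ind_{F^e_j})\prod_{e\leq i<j}\hat w^e_i\Big]
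\]
to both sides of \eqref{eq_choice}, and use $\lambda(\Delta^e_j)\leq2\delta_j$. This gives
\[
\Phi_j+2^jC_j\sum_{e\leq j}\E[w_j\ind_{\Delta^e_j}]
\ \leq\ \sum_{e\leq j}2^{-e}\E\Big[c_e(T_j)\prod_{e\leq i<j}\hat w^e_i\Big]+2^{-j}.
\]
For $e<j$, the product on the right is known to strategy $e$ after $T_{j-1}$ steps. Since $c_e$ is a martingale, we can replace $c_e(T_j)$ there by $c_e(T_{j-1})$. The term with $e=j$ is $2^{-j}$. So the right side equals $\Phi_{j-1}+2^{1-j}$. By induction it is at most $2$, and both bounds follow.
\end{proof}

\section{Constructing the sequence}\label{sec_sequence}

Let $\rho$ be the measure under which the strings $X\rs I_j$ are independent, with densities $w_j$, and all other bits are independent and fair. If a set $\mathcal A$ depends only on $X\rs T'_j$, then
\begin{equation}\label{eq_rho}
\rho(\mathcal A)=\E[w_1\cdots w_j\ind_{\mathcal A}]\leq C_j\,\E[w_j\ind_{\mathcal A}].
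\end{equation}
With $\rho$-probability $1$, the sequence satisfies the congruence that it selects in each step. We show that almost every sequence under $\rho$ has the two properties we need.

\subsection{Deterministic strategies}\label{sec_deterministic}

A strategy cannot gain from a block that it has read in time, by the choice of the residue. It can gain very little from a block that it never opens. The remaining case occurs for only finitely many blocks.

\begin{proposition}\label{prop_KLR}
$\rho$-almost every sequence is KLR.
\end{proposition}
\begin{proof}
Fix $e$, and drop the superscript $e$ from $F$, $O$, $\Delta$ and $\hat w$. Let $\mathcal F_t$ be the $\sigma$-algebra generated by the bits outside $\bigcup_iI^+_i$ and the bits that strategy $e$ reads in its first $t$ steps. The supports $B_i(X)$ are $\mathcal F_0$-measurable. Under $\lambda$, given $\mathcal F_t$, the remaining bits are independent and fair.

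Let $w_i(t)=\E[w_i\mid\mathcal F_t]$. Then:
\begin{itemize}
\item $w_i(t)=1$ if $t\leq\min I^+_i$;
\item $w_i(t)=w_i$ if all of $I_i$ has been read after $t$ steps;
\item $w_i(t)\leq1+2^{-i}$ if at least $D_i$ positions of $B_i(X)$ are unread after $t$ steps, by the choice of $D_i$.
\end{itemize}
The density of $\rho$ with respect to $\lambda$ on $\mathcal F_t$ is $\prod_iw_i(t)$. Note that $\prod_i(1+2^{-i})<3$.

We first show that $\rho$-almost surely only finitely many of the events $O_j\setminus F_j$ occur. Fix $j\geq e$, and let $\tau$ be the first time at which some block $i\geq j$ is opened. Blocks after $j$ cannot be opened within $T_j$ steps. Hence
\[
O_j\setminus F_j\ \subseteq\ \Delta_j\ \cup\ \big(\{T_j<\tau<\infty\}\setminus F_j\big).
\]
By \eqref{eq_rho} and lemma \ref{lem_potential}, $\rho(\Delta_j)\leq2^{1-j}$.

For $t>T_j$, the event $\{\tau=t\}\setminus F_j$ is in $\mathcal F_t$. On this event every block $i\geq j$ still has at least $D_i$ unread positions after $t$ steps, since a step reads at most one position. So the density there is at most $3C_j$. Summing over $t$ and using \eqref{eq_dichotomy}, we get
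\[
\rho\big(\{T_j<\tau<\infty\}\setminus F_j\big)
\leq3C_j\Big(\lambda(G^e\setminus F_j)+\sum_{i\geq j}\lambda(O_i\setminus G^e)\Big)
\leq7\cdot4^{-j},
\]
because $C_j\delta_i\leq4^{-i}$ for $i\geq j$. The claim follows by the Borel-Cantelli lemma.

Now fix $j_0\geq e$. For $j\geq j_0$, let $\Gamma_j\in\mathcal F_{T_j}$ be the event that for every $i$ with $j_0\leq i\leq j$, either $F_i$ holds or block $i$ has not been opened within $T_j$ steps. On $\Gamma_j$ we have $w_i(T_j)\leq(1+2^{-i})\hat w_i$ for these $i$. For $e\leq i<j_0$ we always have $w_i(T_j)\leq(\max w_i)\hat w_i$. For $i<e$ we have $w_i(T_j)\leq\max w_i$, and for $i>j$ we have $w_i(T_j)=1$. By lemma \ref{lem_potential},
\[
\int_{\Gamma_j}c_e(T_j)\,d\rho
\ \leq\ 3C_{j_0}\,\E\Big[c_e(T_j)\prod_{e\leq i\leq j}\hat w_i\Big]
\ \leq\ 3C_{j_0}2^{e+1}.
\]
If no event $O_i\setminus F_i$ with $i\geq j_0$ occurs, then $\Gamma_j$ holds for all $j\geq j_0$. By Fatou's lemma, $\liminf_jc_e(T_j)$ is then finite $\rho$-almost surely, and by \eqref{eq_savings} the capital is bounded. Taking the union over $j_0$, we see that strategy $e$ almost surely does not win. There are countably many $e$.
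\end{proof}

\subsection{A probabilistic strategy}

For coins $Z$, write $z_\kappa=\sum_{i<\kappa}Z(i)2^i$, and let
\[
H=\bigcup_{\kappa\geq0}\{p\in[4^\kappa,4^{\kappa+1}):p\equiv z_\kappa\pmod{2^\kappa}\}.
\]
The $\kappa$-th part of $H$ has $3\cdot2^\kappa$ elements. Every $p\in H$ with $p\geq4^n$ is congruent to $z_n$ modulo $2^n$.

The strategy bets only on $H$. The congruences of the even steps almost always miss $H$, and serve as its clock. Those of the odd steps meet $H$ in many positions, and these are the ones it bets on.

\begin{proposition}\label{prop_win}
There is a probabilistic strategy that, for $\rho$-almost every $X$, wins on $X$ with probability $1$.
\end{proposition}
\begin{proof}
Call a finite set \emph{spread modulo $m$} if the sum of fair bits on it takes no residue modulo $m$ with probability above $2/m$. This is decidable. Say that a congruence $(B,m,y)$ \emph{appears at level $k$ by time $t$} if $B\subseteq[0,t)$ and the congruence is output within $t$ steps by a program $\alpha$ with $|\alpha|\leq t$ and $\log m\geq2|\alpha|+k$. Summing over all congruences of level $k$,
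\begin{equation}\label{eq_sum}
\sum\frac2m\ \leq\ \sum_\alpha2\cdot2^{-2|\alpha|-k}\ =\ 4\cdot2^{-k}.
\end{equation}

Let $\mathcal U_k(t)$ be the set of sequences that satisfy some congruence that appears at level $k$ by time $t$, and whose support is disjoint from $H$ and spread modulo $m$. By \eqref{eq_sum}, $\lambda(\mathcal U_k(t))\leq4\cdot2^{-k}$. Let $\theta(k)$ be the least $t$ with $X\in\mathcal U_k(t)$. It can be searched for without reading any position in $H$.

Once $\theta(k)$ is found, consider the congruences that appear at level $k$ by time $\theta(k)$ and for which $B\cap H$ is spread modulo $m$. Let $V_k$ be the set of assignments to $H$ that, together with the bits of $X$ outside $H$, satisfy one of them. By \eqref{eq_sum} again, $\lambda(V_k)\leq4\cdot2^{-k}$. Our strategy is the one that lemma \ref{lem_clopen} gives for these sets.

Fix $X$ that satisfies its congruence in every step. For even $j$, the residue $z_{n_j}$ lies in $J_j(X)$ with probability at most $2^{1-j}$, by \eqref{eq_thin}. So for almost every $Z$ this happens for only finitely many even $j$. For the other even $j$, the support $B_j(X)$ is disjoint from $H$, since it lies above $4^{n_j}$. It has more than $D_j$ elements, so it is spread, and its congruence has level $k_j\geq j$. Hence $\theta(k)$ is defined for all $k$.

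Now fix $Z$, and let $j$ be odd. Step $j$ has a single congruence, with support $I^+_j$, and it appears at level $k_j$ by time $T'_j$. The support contains a whole interval $[4^\kappa,4^{\kappa+1})$ with $2^\kappa>D_j$, so it meets $H$ in more than $D_j$ positions. Therefore $I^+_j\cap H$ is spread, and the conditional mean of $w_j$ given the bits outside $H$ is at most $2$. The set $\mathcal U_{k_j}(T'_j)$ depends only on bits outside $H$ and below $T'_j$. By \eqref{eq_rho},
\[
\rho\big(\mathcal U_{k_j}(T'_j)\big)\leq2C_j\cdot4\cdot2^{-k_j}\leq8\cdot2^{-j}.
\]
So for $\rho$-almost every $X$, only finitely many odd $j$ have $X\in\mathcal U_{k_j}(T'_j)$. For every other odd $j$, if $\theta(k_j)$ is defined then it is larger than $T'_j$, and so $X\rs H\in V_{k_j}$.

By Fubini's theorem, for $\rho$-almost every $X$ and almost every $Z$, all the sets $V_k$ are output and $X\rs H$ lies in infinitely many of them. The strategy then wins.
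\end{proof}

\begin{theorem}\label{th_separation}
There is a Kolmogorov-Loveland random sequence on which a probabilistic strategy wins with probability $1$.
\end{theorem}
\begin{proof}
By propositions \ref{prop_KLR} and \ref{prop_win}, $\rho$-almost every sequence has both properties.
\end{proof}

\begin{corollary}
There is a KLR sequence $X$ such that $X\oplus Z$ is not KLR for any $Z$. The sequences on which the strategy $U$ of theorem \ref{th_universal} wins with probability at least $1-\eps$ properly include the sequences that are not KLR.
\end{corollary}
\begin{proof}
Apply theorem \ref{th_universal} to the sequence of theorem \ref{th_separation}.
\end{proof}

\end{document}
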